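# A short proof of the local-global principle for non-abelian $H^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flicker, Scheiderer and Sujatha showed that over a perfect field of virtual cohomological dimension at most one, the non-abelian $H^2$ of an algebraic group and its subset of neutral classes are the global sections of locally constant sheaves on the space of orderings. We give a short proof of their theorem in full generality, using only textbook results. The main point is that the kernel of a minimal locally split extension of the Galois group is solvable and has no non-trivial commutative quotient.

## 0. Introduction

Let $k$ be a perfect field with algebraic closure $\bar k$ and Galois group $\Gamma$. Let $G$ be an algebraic group over $\bar k$, not necessarily linear or connected. A $k$-kernel $L=(G,\kappa)$ is an outer semilinear action $\kappa$ of $\Gamma$ on $G$. The set $H^2(k,L)$ classifies the extensions of $\Gamma$ by $G$ which induce $\kappa$. The split extensions form the subset $N^2(k,L)$ of neutral classes. By a theorem of Grothendieck ([Sp], Thm. 3.5), both sets have exactly one element when $\operatorname{cd}(k)\le1$.

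Flicker, Scheiderer and Sujatha ([FSS], Thm. 3.1) extended this to fields with $\operatorname{vcd}(k)\le1$, such as function fields of real curves. They attach to $L$ two sheaves $\mathcal N^2(L)\subset\mathcal H^2(L)$ on the space $\Omega_k$ of orderings of $k$. Writing $k_\xi$ for the real closure at $\xi$, they prove:

- a) $\mathcal H^2(L)$ is locally constant, with finite stalks $H^2(k_\xi,L)$;
- b) $\mathcal N^2(L)$ is locally constant, with stalks $N^2(k_\xi,L)$;
- c) the global sections of these sheaves are $H^2(k,L)$ and $N^2(k,L)$.

The heart of the theorem is that a class which is neutral over every $k_\xi$ is neutral. The proof in [FSS], the only one we know of, is a dévissage along normal subgroups. It has three base cases: finite groups ([Sch], 5.12; see also Haran [H]), commutative groups ([Sch], Thm. 3.1), and adjoint groups (Douai [D]). The induction step uses Scheiderer's surjectivity theorem for the non-abelian $H^1$ of an arbitrary algebraic group ([Sch], Thm. 5.1). Parts a) and b) rely on [Sch], Thm. 2.13.

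Of these five inputs we keep only the commutative case, and we prove it. Given a locally split extension, we pass to a minimal locally split subextension, with kernel $H$. An involution lying over an involution of $\Gamma$ normalizes a maximal torus, and it fixes a point in any set of odd cardinality on which it acts. The Frattini argument then shows that $H$ is solvable. The commutative case shows that $H$ has no non-trivial commutative quotient. So $H=1$, and the extension splits. Parts a) and b) follow together from one application of Tarski's theorem.

Several of the ideas are borrowed.

- Taking a minimal object and passing to normalizers is Springer's method for $\operatorname{cd}(k)\le1$ ([Sp], §3; [Se], III, §2.4). Scheiderer carried it over to homogeneous spaces over real fields ([Sch], §6). That argument is the closest precedent for ours. As noted in [FSS], it calls on the Feit–Thompson theorem, which is not needed here.
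- The parity argument for Sylow subgroups is classical. For a recent use at real places see [HLL], §3.
- The correction of a splitting by a global $1$-cocycle comes from [FSS], (3.4)–(3.5). We need it only for commutative coefficients.
- The maximal field in Section 3 is modelled on the usual proof of Pfister's local-global principle, whose cohomological counterpart is due to Arason [A].

Section 1 recalls the definitions and Section 2 proves a) and b). Section 3 treats commutative coefficients, and Section 4 completes the proof.

**Notations and conventions**

The field $k$ is perfect. Its algebraic extensions $K$ are taken inside $\bar k$, and $\Gamma_K=\operatorname{Gal}(\bar k/K)$. We put $i=\sqrt{-1}$. The condition $\operatorname{vcd}(k)\le1$ means $\operatorname{cd}k(i)\le1$. Restrictions of a class $\alpha$ are written $\alpha_K$, or $\alpha_\xi$ if $K=k_\xi$.

The space $\Omega_K$ is compact and totally disconnected. It is the quotient of the space of involutions of $\Gamma_K$ by conjugation. Every clopen subset is a finite disjoint union of sets $\{a_1<0,\dots,a_m<0\}$ with $a_j\in K^*$. For $K/k$ finite, the restriction map $\Omega_K\to\Omega_k$ is a local homeomorphism.

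Algebraic groups over $\bar k$ are smooth of finite type and are identified with their groups of points. Their closed subgroups are the Zariski closed ones, with the reduced structure. Besides Artin–Schreier theory and the formalism of abelian Galois cohomology ([NSW], Ch. I), we use three facts.

- **(F1)** (Tarski; [BCR], Prop. 5.2.2.) Given a first-order sentence about ordered fields with parameters in $K$, the set of $\eta\in\Omega_K$ such that it holds in $K_\eta$ is clopen.
- **(F2)** (Chevalley; [R], Thm. 16.) An algebraic group $H$ over $\bar k$ has a largest connected linear closed subgroup $H_{\rm lin}$, and $H^0/H_{\rm lin}$ is an abelian variety.
- **(F3)** ([B], 11.3, 11.5, 18.2.) The maximal tori of a connected linear group over $\bar k$ are conjugate. If there is only one, the group is nilpotent. If the group is defined over a subfield, so is one of its maximal tori.

## 1. Kernels and non-abelian $H^2$

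This section contains only definitions and formal facts. The conventions are those of [FSS], §1.

**(1.1)** For $s\in\Gamma$, an *$s$-semilinear automorphism* of $G$ is an isomorphism from the conjugate group $s_*G$ to $G$. As $s$ varies these form a group $\operatorname{SAut}(G)$. It acts on the points of $G$, preserving the group law and the Zariski topology.

A model of $G$ over a finite extension of $k$ provides $v$-semilinear automorphisms $\sigma_v$ for $v$ in an open subgroup of $\Gamma$. A family $f=(f_s)$ of $s$-semilinear automorphisms is *continuous* if, for each $s$,
$$f_{sv}=f_s\,\sigma_v\quad\text{for all $v$ near }1.\tag{1}$$
In that case $s\mapsto f_s(x)$ is locally constant for each $x\in G$. A *$k$-kernel* $L=(G,\kappa)$ is a homomorphism $\kappa\colon\Gamma\to\operatorname{SAut}(G)/\operatorname{Int}(G)$ which lifts to a continuous family.

We fix $L$ and a continuous lift $f$ with $f_1=\mathrm{id}$. Through $f$, the center $Z$ of $G$ is a discrete $\Gamma$-module.

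**(1.2)** A *cocycle* over $K$ is a pair $(f',g)$, where $f'$ is a continuous lift of $\kappa|\Gamma_K$ and $g\colon\Gamma_K\times\Gamma_K\to G$ is locally constant, such that
$$f'_sf'_t=\operatorname{int}(g_{s,t})\,f'_{st},\qquad f'_s(g_{t,u})\,g_{s,tu}=g_{s,t}\,g_{st,u}.\tag{2}$$
A locally constant map $h\colon\Gamma_K\to G$ transforms it into the *equivalent* cocycle
$$\bigl(\operatorname{int}(h_s)f'_s,\ \ h_s\,f'_s(h_t)\,g_{s,t}\,h_{st}^{-1}\bigr).\tag{3}$$
The equivalence classes form $H^2(K,L)$. Those which contain a cocycle with $g=1$ are *neutral*, and they form $N^2(K,L)$.

**(1.3) Lemma.** *Every class contains a cocycle $(f,g)$ with the fixed $f$ and with $g_{1,s}=g_{s,1}=1$. There is $\omega\in H^3(k,Z)$ such that $H^2(K,L)\ne\emptyset$ if and only if $\omega_K=0$. In that case $H^2(K,Z)$ acts simply transitively on $H^2(K,L)$, compatibly with restriction.*

*Proof.* By noetherianity $Z$ is the centralizer of a finite subset of $G$, so an inner automorphism is determined by its values on that subset. Hence $f'_sf_s^{-1}$ and $f_sf_tf_{st}^{-1}$ are locally constant functions with values in $\operatorname{Int}(G)$. We may therefore always take $f'=f$, and there is a locally constant $g^0$ on $\Gamma\times\Gamma$ satisfying the first equation of (2).

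The quotient of the two sides of the second equation for $g^0$ is a $3$-cocycle $w$ with values in $Z$ ([M], IV, §8). Let $\omega$ be its class. The cocycles over $K$ with first component $f$ are the pairs $(f,zg^0)$, where $z$ is a $2$-cochain of $\Gamma_K$ in $Z$ with $dz=w^{-1}$. By (3), two of them are equivalent exactly when the cochains differ by a coboundary. Finally, the constant central map $h=g_{1,1}^{-1}$ achieves $g_{1,s}=g_{s,1}=1$. ∎

In particular $H^2(-,L)$ commutes with directed unions of fields, as abelian cohomology does.

**(1.4)** A cocycle $(f,g)$ as in (1.3), representing $\alpha\in H^2(k,L)$, defines an extension of topological groups
$$1\to G\to E\xrightarrow{\ \pi\ }\Gamma\to1.\tag{4}$$
Here $G$ is discrete, $E=G\times\Gamma$ as a space, and $(x,s)(y,t)=(x\,f_s(y)\,g_{s,t},\,st)$. By (3), $\alpha$ is neutral if and only if $\pi$ has a continuous homomorphic section. Likewise $\alpha_\xi$ is neutral if and only if the involution of $\Gamma_{k_\xi}$ lifts to an involution of $E$.

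The element $(x,s)$ acts on $G$ by the semilinear automorphism $\operatorname{int}(x)f_s$. A closed subgroup of $G$ is defined over a finite extension of $k$, so by (1) *its normalizer in $E$ is open*.

## 2. Local constancy of the sheaves $\mathcal H^2$ and $\mathcal N^2$

**(2.1)** We spell out the definition of the sheaves ([Sch], §2; [FSS], (2.2), (2.7)). A *chart* is a pair $(K,V)$, where $K/k$ is finite and $V\subset\Omega_K$ is a clopen set which maps injectively to $\Omega_k$. We identify $V$ with its image, and $K_\eta$ with $k_\xi$ when $\eta$ lies over $\xi$.

Let $\Phi$ be one of the functors $H^2(-,L)$, $N^2(-,L)$, or $H^n(-,A)$ for a discrete $\Gamma$-module $A$. The associated sheaf on $\Omega_k$ is written $\mathcal H^2(L)$, $\mathcal N^2(L)$ or $\mathcal H^n(A)$. Its stalk at $\xi$ is $\varinjlim\Phi(K)$, where $K$ runs over the finite extensions of $k$ in $k_\xi$. For a chart $(K,V)$, each element of $\Phi(K)$ defines a section over $V$, and every section is locally of this form.

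Thus $\mathcal H^n(A)$ and $\mathcal H^2(L)$ have stalks $H^n(k_\xi,A)$ and $H^2(k_\xi,L)$. The sheaf $\mathcal N^2(L)$ is a subsheaf of $\mathcal H^2(L)$ whose stalk is contained in $N^2(k_\xi,L)$.

**(2.2) Lemma.** *Let $R$ be a real closure of $k$, with $\Gamma_R=\{1,t\}$. Then*
$$H^2(R,L)=\{g\in G:\ f_t^2=\operatorname{int}(g),\ f_t(g)=g\}\big/\bigl(g\sim z\,f_t(z)\,g,\ \ z\in Z\bigr).\tag{5}$$
*This set is finite. The class of $g$ is neutral if and only if $h\,f_t(h)\,g=1$ for some $h\in G$.*

*Proof.* Normalize cocycles as in (1.3) and put $g=g_{t,t}$. Then (2) and (3) give everything except finiteness. For that it suffices, by (1.3), to show that $H^2(R,Z)$ is finite.

Write $Z$ additively and let $d=[Z:Z^0]$. As the characteristic is zero, the map $2d\colon Z\to Z^0$ is surjective with finite kernel $Z[2d]$. It is twice the map $d\colon Z\to Z^0$, so it induces zero on $H^2(R,-)$. Hence $H^2(R,Z)$ is a quotient of the finite group $H^2(R,Z[2d])$. ∎

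**(2.3) Proposition.** *The stalk of $\mathcal N^2(L)$ at $\xi$ is $N^2(k_\xi,L)$. Locally on $\Omega_k$, the pair $\mathcal N^2(L)\subset\mathcal H^2(L)$ is isomorphic to a constant pair of finite sets.*

*Proof.* Fix $\xi$, and let $\Gamma_{k_\xi}=\{1,\tau\}$. Choose representatives $g_1,\dots,g_r$ ($r\ge0$) for the distinct classes in (5) over $k_\xi$. Number them so that the neutral ones are $g_1,\dots,g_q$. For $j\le q$ choose $h_j$ with $h_jf_\tau(h_j)g_j=1$.

Since $\bar k=k_\xi(i)$, a sufficiently large finite extension $K$ of $k$ in $k_\xi$ has the following properties:

- $G$ has a model over $K(i)$, over which $f_\tau$ and all the $g_j$, $h_j$ are defined;
- $f_v=\sigma_v$ and $f_{\tau v}=f_\tau\sigma_v$ for all $v\in\Gamma_{K(i)}$.

Then $f_\tau\sigma_v=\sigma_{\tau v\tau}f_\tau$ for $v\in\Gamma_{K(i)}$, and $f_s(g_j)=g_j$ for all $s\in\Gamma_K$. So we obtain a cocycle $(f,g)$ over $K$ by putting $g_{s,t}=g_j$ if $s,t\notin\Gamma_{K(i)}$, and $g_{s,t}=1$ otherwise. Let $\beta_j\in H^2(K,L)$ be its class. For $j\le q$ this class is neutral: apply (3) with $h=1$ on $\Gamma_{K(i)}$ and $h=h_j$ elsewhere.

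Let $W$ be the Weil restriction of the model from $K(i)$ to $K$. Then $g_j\in W(K)$, and $f_\tau$ induces a $K$-automorphism $\varphi$ of $W$. For any $\eta\in\Omega_K$ we have $W(K_\eta)=G$. The involution $t$ fixing $K_\eta$ lies in $\tau\Gamma_{K(i)}$, so $f_t$ acts on $W(K_\eta)$ as $\varphi$. Now consider the assertion

> $g_1,\dots,g_r$ represent each class of $H^2(K_\eta,L)$ exactly once, and the neutral classes are those of $g_1,\dots,g_q$.

By (2.2) this is a first-order statement about the group $W(K_\eta)$, the automorphism $\varphi$ and the elements $g_j$. In the coordinates of a finite affine cover of $W$, it becomes a first-order sentence about $K_\eta$ with parameters in $K$, the same for all $\eta$.

The sentence holds in $k_\xi$. By (F1) it holds throughout some chart $(K,V)$ containing $\xi$. Over $V$, the sections $\beta_1,\dots,\beta_r$ therefore trivialize $\mathcal H^2(L)$. The first $q$ of them are sections of $\mathcal N^2(L)$, and they exhaust the neutral classes at every point of $V$. ∎

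## 3. Commutative coefficients

In this section $\operatorname{vcd}(k)\le1$, and $A$ is a commutative algebraic group over $\bar k$ whose points form a discrete $\Gamma$-module. The following statement is Scheiderer's ([Sch], Thm. 3.1).

**(3.1) Proposition.** *The map $H^n(k,A)\to H^0(\Omega_k,\mathcal H^n(A))$ is surjective for $n\ge1$ and injective for $n\ge2$.*

**(3.2)** For $m\ge1$ the chain of closed subgroups $m^jA$ is stationary. So for $x\in A$ we can solve $m^jx=m^{j+1}y$ for some $j$, and then $x-my$ is torsion. Thus $A/A_{\rm tors}$ is a $\mathbb Q$-vector space. Since $\operatorname{cd}k(i)\le1$, it follows that
$$H^n(K,A)=0\quad\text{for } n\ge2\text{ and }K\supset k(i).\tag{6}$$
This proves (3.1) if $i\in k$. From now on assume $i\notin k$, so that $\operatorname{char}k\ne2$.

For $a\in K^*$ let $[a]\in H^2(K,\mathbb Z)$ be the Bockstein of the Kummer class of $a$ in $H^1(K,\mathbb Z/2)$. The map $a\mapsto[a]$ is a homomorphism which kills squares, commutes with restriction, and turns norms into corestrictions. Put $\varepsilon=[-1]$.

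**(3.3) Lemma.** *If $i\notin K$, then $\cup\,\varepsilon\colon H^n(K,A)\to H^{n+2}(K,A)$ is surjective for $n\ge1$ and injective for $n\ge2$. If $K$ is real closed, it is bijective for $n\ge1$.*

*Proof.* Let $C=\operatorname{Gal}(K(i)/K)$. The class $\varepsilon$ is inflated from the non-zero element of $H^2(C,\mathbb Z)$, which is the class of $0\to\mathbb Z\to\mathbb Z[C]\to\mathbb Z[C]\to\mathbb Z\to0$. So $\cup\,\varepsilon$ is the composite of the two connecting maps of the exact sequence
$$0\to A\to I\to I\to A\to0,\qquad I=\mathbb Z[C]\otimes A.$$
By Shapiro's lemma $H^n(K,I)=H^n(K(i),A)$. This vanishes for $n\ge2$ by (6), and for $n\ge1$ if $K$ is real closed. ∎

**(3.4)** *Proof of Proposition* (3.1). *Injectivity.* Let $n\ge2$ and $0\ne\alpha\in H^n(k,A)$. By Zorn's lemma there is a maximal algebraic extension $K$ with $\alpha_K\ne0$. It is enough to show that $K$ is real closed. By (6), $i\notin K$. By (3.3), the subgroup
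$$D=\{a\in K^*:\ \alpha_K\cup[a]=0\}$$
does not contain $-1$. It contains every non-zero norm from a proper finite extension $K'/K$, because
$$\alpha_K\cup[N_{K'/K}\,b]=\operatorname{cor}_{K'/K}(\alpha_{K'}\cup[b])=0.$$
We apply this three times.

- In an extension of odd degree, $-1$ has norm $-1$. So $K$ has no proper extension of odd degree.
- If $a$ is not a square, then $-a=N(\sqrt a)$ lies in $D$, so $a\notin D$. Hence $D$ consists of squares, and for every $a$ one of $\pm a$ is a square.
- A non-zero sum of two squares is a norm from $K(i)$. So it lies in $D$ and is a square.

Thus the squares are the non-negative elements of an ordering, and $K$ is real closed.

*Surjectivity.* Let $n\ge1$, and let $c$ be a global section. Partition $\Omega_k$ into finitely many small clopen sets. By additivity we may assume that $c$ is given by some $\beta\in H^n(K,A)$ on a chart $(K,V)$ with $V=\{a_1<0,\dots,a_m<0\}$, and that $c$ vanishes elsewhere. The class
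$$\gamma=\beta\cup[a_1]\cup\dots\cup[a_m]$$
restricts to $\beta_\eta\cup\varepsilon^m$ at $\eta\in V$, and to $0$ at all other $\eta\in\Omega_K$. The double coset formula gives
$$(\operatorname{cor}_{K/k}\gamma)_\xi=\sum_{\eta\mid\xi}\gamma_\eta=c_\xi\cup\varepsilon^m\qquad(\xi\in\Omega_k).$$
By (3.3) over $k$, we have $\operatorname{cor}_{K/k}\gamma=\alpha\cup\varepsilon^m$ for some $\alpha\in H^n(k,A)$. By (3.3) over $k_\xi$, we get $\alpha_\xi=c_\xi$ for all $\xi$. ∎

## 4. Grothendieck's theorem over formally real fields

**(4.1) Theorem** ([FSS], Thm. 3.1). *Let $L$ be a kernel over a perfect field $k$ with $\operatorname{vcd}(k)\le1$.*

- a) *$\mathcal H^2(L)$ is locally constant, and its stalks are the finite sets $H^2(k_\xi,L)$.*
- b) *$\mathcal N^2(L)$ is a locally constant subsheaf, and its stalks are the subsets $N^2(k_\xi,L)$.*
- c) *The natural map $H^2(k,L)\to H^0(\Omega_k,\mathcal H^2(L))$ is bijective, and it maps $N^2(k,L)$ onto $H^0(\Omega_k,\mathcal N^2(L))$.*

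The case $\Omega_k=\emptyset$ is Grothendieck's theorem. The proof includes it, in every characteristic.

**(4.2) Corollary** ([FSS], Cor. 3.2). *Let $S\subset\Omega_k$ be dense. A class $\alpha\in H^2(k,L)$ is determined by the $\alpha_\xi$ with $\xi\in S$, and it is neutral if these are neutral. If $N^2(k_\xi,L)\neq\emptyset$ for all $\xi\in S$, then $N^2(k,L)\ne\emptyset$.*

*Proof.* By (2.3), each of the conditions "$\alpha_\xi=\beta_\xi$", "$\alpha_\xi$ is neutral" and "$N^2(k_\xi,L)\ne\emptyset$" defines a clopen set. So it holds everywhere if it holds on $S$. A sheaf on $\Omega_k$ with non-empty stalks has a global section, by patching over a finite clopen partition. Now apply (4.1c). ∎

**(4.3)** Let $\alpha\in H^2(k,L)$ be neutral over every $k_\xi$, and let $E$ be its extension (4). Call an open subgroup $F\subset E$ *admissible* if

- $\pi(F)=\Gamma$,
- $F\cap G$ is Zariski closed, and
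- every involution of $\Gamma$ lifts to an involution of $F$.

By (1.4), $E$ is admissible. By noetherianity there is an admissible $F$ for which $H=F\cap G$ is minimal. No proper subgroup of $F$ is admissible, since an admissible subgroup of $F$ contains $H$ and maps onto $\Gamma$. We keep $F$ and $H$ for the next two lemmas.

**(4.4) Lemma.** *The group $H$ is solvable.*

*Proof.* We use the Frattini argument in the following form.

$(*)$ *Let $\mathcal P$ be an $H$-conjugacy class of closed subgroups of $H$ which is stable under $F$. Suppose that each involution in $F\setminus H$ normalizes some member of $\mathcal P$. Then $\mathcal P$ has only one member.*

Indeed, let $P\in\mathcal P$ and let $F'$ be its normalizer in $F$. Then $F'$ is open by (1.4), and $F'\cap G=N_H(P)$ is closed. As $H$ is transitive on $\mathcal P$, we have $HF'=F$, so $\pi(F')=\Gamma$. Lift an involution $t\in\Gamma$ to an involution $e\in F$. It normalizes some $hPh^{-1}$ with $h\in H$, and then $h^{-1}eh$ is an involution of $F'$ over $t$. So $F'$ is admissible. Hence $F'=F$, which proves $(*)$.

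First let $\mathcal P$ be the set of maximal tori of $H_{\rm lin}$. An involution $e\in F\setminus H$ acts semilinearly on $H_{\rm lin}$. By Galois descent it defines a model of this linear group over the fixed field of $\pi(e)$. By (F3) some maximal torus is defined over that field, and so it is normalized by $e$. By $(*)$ and (F3), $H_{\rm lin}$ is nilpotent. By (F2), $H^0$ is solvable.

The hypothesis on involutions in $(*)$ is automatic if $\mathcal P$ has odd cardinality. So $(*)$ applies to the preimages in $H$ of the Sylow $2$-subgroups of $H/H^0$. There is thus only one such preimage $Q$. It is solvable and normal in $F$, and $H/Q$ has odd order.

Finally, for any prime $p$ the number of Sylow $p$-subgroups of $H/Q$ divides $|H/Q|$, so it is odd. By $(*)$, applied to their preimages, this number is $1$. Hence $H/Q$ is nilpotent, and $H$ is solvable. ∎

**(4.5) Lemma.** *The commutator subgroup of $H$ is Zariski dense in $H$.*

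*Proof.* Let $N$ be its closure, which is normal in $F$, and put $A=H/N$. The extension
$$1\to A\to F/N\to\Gamma\to1$$
makes $A$ a discrete $\Gamma$-module and has a class in $H^2(k,A)$. This class vanishes over every $k_\xi$, because $F$ is admissible. By (3.1) the extension has a continuous splitting $\lambda\colon\Gamma\to F/N$. We shall correct $\lambda$ so that its values at involutions lift to involutions of $F$.

Let $J\subset F/N$ be the image of $\{e\in F:e^2=1\}$. It is stable under conjugation. It is also open in $\{x\in F/N:x^2=1\}$. Indeed, $N$ is discrete, so $\{e:e^2=1\}$ is open in $\{e:e^2\in N\}$, and the map $F\to F/N$ is open.

Let $\Gamma_{k_\xi}=\{1,t\}$. Call the class in $H^1(k_\xi,A)$ of a cocycle $b$ *good* if $b(t)\lambda(t)\in J$. Since $J$ is stable under conjugation, this depends neither on the representative $b$ nor on the embedding of $k_\xi$ in $\bar k$.

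Good classes exist at every $\xi$, because $t$ lifts to an involution of $F$. A good class is the restriction of the class of a cocycle $b$ on $\Gamma_K$, for some finite extension $K$ of $k$ in $k_\xi$. The involutions $u\in\Gamma_K$ with $b(u)\lambda(u)\in J$ form an open subset of the space of involutions. So $b$ defines a section of $\mathcal H^1(A)$ near $\xi$ with only good values. Patching over a finite clopen partition, we obtain a global section with only good values.

By (3.1) this section comes from a cocycle $b\colon\Gamma\to A$. Then $\mu(s)=b(s)\lambda(s)$ is a continuous splitting with $\mu(t)\in J$ for every involution $t\in\Gamma$. Its image is open, because $F/N\to\Gamma$ is a local homeomorphism. The preimage of $\mu(\Gamma)$ in $F$ is therefore admissible, and it meets $G$ in $N$. By minimality, $N=H$. ∎

**(4.6)** *Proof of Theorem* (4.1). Parts a) and b) are contained in (2.1) and (2.3).

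Suppose that $\mathcal H^2(L)$ has a global section. Then the class $\omega$ of (1.3) vanishes over every $k_\xi$. By (3.1) with $n=3$ it is zero, so $H^2(k,L)\ne\emptyset$. To prove that the map in c) is bijective, we may therefore assume that $H^2(k,L)$ has an element. Acting on this element identifies $H^2(K,Z)$ with $H^2(K,L)$ for all $K$, and hence $\mathcal H^2(Z)$ with $\mathcal H^2(L)$. Bijectivity now follows from (3.1) with $n=2$.

Neutral classes clearly give sections of $\mathcal N^2(L)$. Conversely, a global section of $\mathcal N^2(L)$ comes from a class $\alpha$ which is neutral over every $k_\xi$. Take $F$ and $H$ as in (4.3). By (4.5) and induction, every term of the derived series of $H$ is dense in $H$. By (4.4) one of these terms is trivial. So $H=1$, and $\pi\colon F\to\Gamma$ is a continuous open bijection. Its inverse splits (4), and $\alpha$ is neutral. ∎

**(4.7) Remark.** A homogeneous space $X$ over $k$ has a class in a non-abelian $H^2$, which is neutral exactly when $X$ is dominated by a torsor ([Sp], 1.20, 1.27). As in [FSS], §5, Corollary (4.2) shows that $X$ is dominated by a torsor over $k$ as soon as this holds over $k_\xi$ for a dense set of orderings $\xi$. This statement, too, now depends only on the standard results quoted above.
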